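# A Constant-Factor Approximation for Min-Max Weighted Latency Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot patrols $n$ weighted sites in a metric space and must minimize the maximum weighted time between consecutive visits to a site. Alamdari, Fata and Smith gave an $O(\log n)$-approximation and asked for a constant factor. We give a deterministic polynomial-time constant-factor approximation for arbitrary metrics and weights. We also obtain constant factors for both versions of the replenishment problem with fixed turnover times, and an $O(k^2)$-approximation for $k$ robots.

## 1. Introduction

Let $(V,d)$ be a metric space with $n\ge2$ points, and let $\phi:V\to(0,1]$ be weights with maximum $1$. All input numbers are rational. Consider an infinite walk, traversed at unit speed, that visits every vertex infinitely often. The *latency* of $v$ is the supremum of the times between consecutive visits to $v$. The *cost* of the walk is the maximum over $v$ of $\phi(v)$ times the latency of $v$. The *min-max weighted latency walk problem* asks for a walk of minimum cost, denoted $\mathrm{OPT}$. General graphs reduce to metrics by taking shortest-path distances.

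### Previous results

Let $\rho$ be the ratio of the largest weight to the smallest.

- Alamdari, Fata and Smith [1] gave approximation ratios $O(\log n)$ and $O(1+\log\rho)$, proved APX-hardness, and left a constant ratio open. Gąsieniec et al. [2] obtained the same ratios under the name *continuous bamboo garden trimming*. See also the $O(\log n)$ bounds of Kempe and Klein [3]. To my knowledge, these are the best published ratios for general metrics.
- Bosman et al. [4] studied *replenishment with fixed turnover times*. Each day a vehicle makes one tour from a depot, and client $v$ must be visited at least once in every $\theta_v$ consecutive days. For minimizing either the longest or the average tour, they gave constant ratios on trees and $O(\log n)$ in general. They asked whether a constant is possible in general.
- Bosman and Olver [5] gave an $O(\log\log n)$-approximation for finite-horizon inventory routing, a related problem with a total-cost objective. A constant ratio for that problem is open [6], and we do not claim one.
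- For $k$ robots, Afshani et al. [7] gave ratio $O(k^2\log\rho)$, which Chen, Hung and Klasing [8] improved to $O(k\log\rho)$.

### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that outputs a closed walk with at most $2n^2$ edges whose infinite repetition has cost at most $40000\cdot\mathrm{OPT}$.

The constant is large and has not been optimized. A ratio arbitrarily close to $1$ is impossible unless P = NP, and any constant ratio requires walks with $\Omega(n^2)$ edges in the worst case [1].

**Theorem 2.** Both versions of replenishment with fixed turnover times have deterministic polynomial-time constant-factor approximations in general metrics. For the average version the schedule is implicit: the tour of any given day is computable in polynomial time.

**Theorem 3.** Min-max weighted latency with $k$ robots has a deterministic polynomial-time $O(k^2)$-approximation. In particular, the ratio is constant for every fixed $k$.

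### Outline

A linear program buys edge capacities that let each vertex send short flows out of balls around itself. We process the vertices from most to least frequently visited. Each vertex looks for a ball in which little flow has been marked so far. It erases the marks in that ball and marks its own outgoing flow. The net gain in marked mass pays for the radius.

If a vertex has to use a small ball, then much marked flow passes near it. All of that flow belongs to a *single* earlier vertex, its host. Ordering the flow by distance from the host makes it acyclic, and an acyclic flow can be split into evenly spaced trips without loss. This bounds the average length of a daily tour. A last step converts the average bound into a worst-case bound.

Several ingredients are borrowed. Power-of-two periods and the treatment of very light vertices come from [1]. Friggstad and Swamy [9] made paths monotone in distance in order to round an acyclic flow. The splitting in Lemma 9 is the Euler-partition method for bipartite edge colouring [10]. The charging in Lemma 5 is in the spirit of shallow-light trees [11]. Apart from standard facts on linear programming and network flows, the proofs are self-contained.

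## 2. Calendars and covers

Write $\ell(\cdot)$ for the total length of a walk or an edge set. Shortcutting a walk never increases its length.

A *dyadic instance* consists of an $n$-point metric $(V,d)$, a root $o$, and periods $\tau_v\in\{1,2,4,\dots\}$ with $\tau_o=1$. Put $p_v=1/\tau_v$. Let $N\ge\max_v\tau_v$ be a power of two.

A *window* is a set of integers $\{j2^h+1,\dots,(j+1)2^h\}$ with $j,h\ge0$. Any two windows are nested or disjoint. The *windows of $v$* are those of size $\tau_v$. A *tour* is a possibly trivial closed walk from $o$. A *calendar* assigns a tour to each day $1,\dots,N$ so that every $v$ is visited in each of its windows within these days.

A *cover* is a finite family of simple paths $\Gamma_i$, each containing $o$, with weights $\alpha_i\ge0$ such that
$$\sum_{i:\,v\in\Gamma_i}\alpha_i\ge p_v\qquad\text{for all }v\ne o .$$
Its *cost* is $\sum_i\alpha_i\ell(\Gamma_i)$.

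**Theorem 4.** In time polynomial in the input size and $N$, one can compute a calendar with the following property. If the instance has a cover of cost at most $B$, then the average tour length of the calendar is at most $970B$.

Sections 3–5 prove this theorem. The algorithm is given neither the cover nor $B$.

Order the vertices by nondecreasing period, with $o$ first. The words "earlier" and "later" refer to this order. For $v\ne o$, let $\pi(v)$ be a nearest earlier vertex, and put $\delta_v=d(v,\pi(v))$. A path containing $o$ and $v$ has length at least $d(o,v)$, so
$$p_v\delta_v\le p_v\,d(o,v)\le B. \tag{1}$$

Let $R_v^0$ be the largest number of the form $2^j$, $j\in\mathbb Z$, that is strictly less than $\delta_v/3$. Then
$$3R_v^0<\delta_v\le6R_v^0. \tag{2}$$
The *candidate radii* of $v$ are $2^{-j}R_v^0$ for $j=0,1,\dots,\lceil\log_2n\rceil$.

## 3. A linear program

A *$(v,r)$-escape* is a simple path from $v$ whose last vertex, and no other, is at distance at least $r$ from $v$. The *truncated length* of a path $P$ is
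$$\ell_r(P)=\sum_{ab\in P}\min\{d(a,b),r\}.$$

**Lemma 5.** For every simple path $\Gamma$ containing $o$, there is an edge set $H$ with $\ell(H)\le4\ell(\Gamma)$ and the following property. For every $v\in\Gamma$ and every $r=2^j\le d(v,o)$ with $j\in\mathbb Z$, the set $H$ contains a $(v,r)$-escape of truncated length at most $11r$.

*Proof.* By splitting $\Gamma$ at $o$, we may assume that $o$ is its last vertex. We maintain $H$ and a *current path* in $H$ that ends at $o$. Both are initially $\Gamma$. We perform one round for each $s=2^j$, $j\in\mathbb Z$, in increasing order. Rounds with very small or very large $s$ will change nothing.

In round $s$, partition the vertices of the current path greedily into consecutive *blocks*. A block starts at the first unused vertex $a$ and continues as long as the vertices are at distance less than $s$ from $a$.

Let $a'$ be the last vertex of a block and let $L$ be its length. If $L\le2s$, leave the block unchanged. If $L>2s$, do the following.

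1. Declare $a$ a hub. Repeatedly take as the next hub the first vertex of the block that is at least $s$ further along it than the previous hub. Add to $H$ an edge from $a$ to each other hub.
2. Add the edge $aa'$ to $H$, and replace the block by this edge in the current path.

These steps add at most $L/s+1$ edges, each shorter than $s$. Their total length is at most $L+s\le3(L-s)$, while the current path shortens by at least $L-s$. Hence the edges added over all rounds have total length at most $3\ell(\Gamma)$.

After the round, every vertex of a block is within $H$-distance $2s$ of $a$ and within $H$-distance $3s$ of $a'$. This is clear for an unchanged block. In a changed block, go to the preceding hub, then to $a$, then to $a'$.

Since $a$ stays on the current path, induction gives the following invariant: at the start of round $s$, every vertex of $\Gamma$ is within $H$-distance $2s$ of a vertex of the current path.

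Now fix $v$ and $r$, and consider round $s=2r$. For some block, $v$ is within $H$-distance $4s=8r$ of $a$ and within $H$-distance $5s=10r$ of $a'$. There are three cases.

- If $d(v,a)\ge r$, take the walk from $v$ to $a$.
- If the block is the last one, then $a'=o$ and $d(v,a')\ge r$. Take the walk to $a'$.
- Otherwise, the first vertex $b$ of the next block satisfies $d(v,b)\ge d(a,b)-d(v,a)>r$. Take the walk to $a'$ followed by the edge $a'b$, which adds at most $r$ to the truncated length.

In each case, remove cycles and stop at the first vertex at distance at least $r$ from $v$. ∎

The linear program has a variable $x_{ab}\ge0$ for each edge $ab$ of the complete graph on $V$. It minimizes
$$c(x)=\sum_{ab}d(a,b)\,x_{ab}.$$
For each $v\ne o$ and each candidate radius $R$ of $v$, put $r=R/2$. The program requires a flow $f^{v,r}$ of value $p_v$ from $v$ to the set $\{z:d(v,z)\ge r\}$, with no flow leaving that set, such that
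$$f^{v,r}(a,b)+f^{v,r}(b,a)\le x_{ab}\quad\text{for all }ab,$$
$$\sum_{(a,b)}\min\{d(a,b),r\}\,f^{v,r}(a,b)\le11\,p_vr .$$
Each flow is compared with $x$ separately. The program has polynomial size.

**Lemma 6.** The program has a solution with $c(x)\le4B$.

*Proof.* Apply Lemma 5 to each path $\Gamma_i$ of the cover to get $H_i$, and put $x=\sum_i\alpha_i\mathbf 1_{H_i}$. For each relevant pair $(v,r)$, the number $r$ is a power of two and $r\le d(v,o)$. For each $i$ with $v\in\Gamma_i$, send $\alpha_i$ units along the escape in $H_i$. Then scale the flow down to value $p_v$. ∎

Compute an optimal solution $x$. Decompose each $f^{v,r}$, discarding cycles, into a family $\mathcal P_{v,r}$ of at most $n^2$ escapes with weights $w_P>0$. Then
$$\sum_Pw_P=p_v,\qquad\sum_{P\ni e}w_P\le x_e\ \text{ for each edge }e,\qquad\sum_Pw_P\,\ell_r(P)\le11p_vr. \tag{3}$$

## 4. Choosing radii and hosts

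### 4.1 Flows as densities

Regard each edge $ab$ of the complete graph as a segment of length $d(a,b)$. Let $X$ be the resulting metric graph. Its shortest-path metric extends $d$, and we denote it by $d$ too. The distance from a vertex $v$ to the point at position $s$ from $a$ on the edge $ab$ is
$$\min\{d(v,a)+s,\ d(v,b)+d(a,b)-s\}. \tag{4}$$
Write $\mathcal B(v,R)$ for the closed ball in $X$. Integrals over $X$ are with respect to length.

For $P\in\mathcal P_{v,r}$ and $0\le t\le r$, let $P(t)$ be the first point of $X$ along $P$ at distance $t$ from $v$. By continuity, these points exist and occur along $P$ in order of increasing $t$. We need two facts about them.

**(a)** *The part of $P$ from $v$ to $P(r)$ has length at most $\ell_r(P)$.*

Suppose $P$ traverses an edge from $a$ to $b$ with $d(a,b)>r$. We have $d(v,a)<r$. At $s=r-d(v,a)$, the first term of (4) equals $r$ and the second is at least $2d(a,b)-r>r$. So at most length $r$ of this edge is used before $P(r)$.

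**(b)** *The set $P^*=\{P(t):0\le t\le r\}$ meets the interior of each edge in at most one interval, on which $t$ is an arclength parameter.*

By (4), the distance from $v$ along an edge first increases with slope $1$ and then decreases with slope $-1$. Either part may be empty. The set $P^*$ consists of $v$ and the points at which this distance exceeds all its previous values along $P$. This gives (b).

Define a density on $X$ by
$$m_{v,r}(y)=\sum_{P\in\mathcal P_{v,r}}w_P\,\mathbf 1[y\in P^*].$$
By (b), every measurable $Y\subseteq X$ satisfies
$$\int_Ym_{v,r}=\int_0^r\sum_{P\in\mathcal P_{v,r}}w_P\,\mathbf 1[P(t)\in Y]\,dt. \tag{5}$$
Thus $m_{v,r}$ has total mass $p_vr$. It vanishes outside $\mathcal B(v,r)$, and by (3) it is at most $x_e$ on the interior of each edge $e$.

### 4.2 The painting procedure

Maintain a density $m$ on $X$, initially zero. Process the vertices $v\ne o$ in order. When $v$ is processed, call a candidate radius $R$ *sparse* if
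$$\int_{\mathcal B(v,R)}m\le\frac{p_vR}{4}.$$

- If some candidate is sparse, let $R_v$ be the largest sparse candidate and call $v$ a *painter*. On the whole ball $\mathcal B(v,R_v)$, replace $m$ by $m_{v,R_v/2}$. Leave $m$ unchanged elsewhere.
- If no candidate is sparse, let $R_v$ be half the smallest candidate, and leave $m$ unchanged.

A painter therefore erases a ball of radius $R_v$ but places new mass only within radius $R_v/2$.

Call $v$ *direct* if $R_v=R_v^0$, and a *guest* otherwise. A guest may or may not be a painter. In both cases, $2R_v$ is a candidate radius of the guest $v$ that was not sparse.

**Lemma 7.** $\displaystyle\sum_{v\ne o}p_vR_v\le\frac{97}{6}B$.

*Proof.* We replace densities and never add them. So $m\le x_e$ on the interior of each edge $e$ at all times, and $\int_Xm\le c(x)\le4B$.

A painter $v$ removes mass at most $p_vR_v/4$ and inserts mass $p_vR_v/2$. It therefore increases $\int_Xm$ by at least $p_vR_v/4$. Hence the painters contribute at most $16B$ to the sum.

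Every other $v$ has $R_v\le\delta_v/(6n)$. By (1), these vertices contribute at most $B/6$ in total. ∎

**Lemma 8.** For every guest $v$ there are an earlier painter $u$ and a number $t_v\in[0,R_u/2]$ such that the paths $P\in\mathcal P_{u,R_u/2}$ with
$$d(v,P(t_v))\le2R_v$$
have total weight at least $p_v/8$.

*Proof.* Put $R=2R_v$ and $Y=\mathcal B(v,R)$, and consider $m$ just before $v$ is processed. Since $R$ is a candidate that is not sparse,
$$3R<\delta_v\qquad\text{and}\qquad\int_Ym>p_vR/4 .$$

Define the *owner* of a point $y$ with $m(y)>0$ to be the last painter $u$ so far with $y\in\mathcal B(u,R_u)$. Then $m(y)=m_{u,R_u/2}(y)$, and so $d(u,y)\le R_u/2$.

We claim that all points of $Y$ with positive density have the same owner. Suppose instead that $y,y'\in Y$ have owners $u,u'$, with $u'$ later than $u$. Then $d(u',y)>R_{u'}$ and $d(u',y')\le R_{u'}/2$. Hence
$$R_{u'}/2<d(y,y')\le2R,$$
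and therefore
$$d(v,u')\le d(v,y')+d(y',u')\le R+R_{u'}/2<3R<\delta_v .$$
This contradicts the definition of $\delta_v$, because $u'$ is earlier than $v$.

Let $u$ be the common owner. By (5),
$$\int_0^{R_u/2}\sum_{P\in\mathcal P_{u,R_u/2}}w_P\,\mathbf 1[P(t)\in Y]\,dt=\int_Ym_{u,R_u/2}\ge\int_Ym>\frac{p_vR}{4}.$$
If $P(t)\in Y$, then $|t-d(u,v)|\le R$. So the integrand vanishes outside an interval of length $2R$, and it must exceed $p_v/8$ at some point $t_v$. ∎

We call $u$ the *host* of $v$.

All of this can be computed in polynomial time. By (b) and (4), each $m_{v,r}$ is piecewise constant, with polynomially many rational breakpoints of polynomial bit length. A ball meets each edge in at most two intervals. So $m$ and the owners can be stored explicitly, and each update adds polynomially many breakpoints. The integrand in Lemma 8 is also piecewise constant with polynomially many pieces, so $t_v$ can be found by inspecting them.

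## 5. Constructing the calendar

### 5.1 Lossless rounding of ordered trips

Let $u,v_1,\dots,v_g$ be distinct vertices. A *trip* is a closed walk $u,v_{i_1},\dots,v_{i_s},u$ with $i_1<\dots<i_s$. We allow $s=0$.

**Lemma 9.** Let $q_1,\dots,q_g\in\{1,\frac12,\frac14,\dots\}$, and let $M\ge1$ be a power of two with $Mq_i\ge1$ for all $i$. Suppose that some random trip has expected length at most $E$ and contains each $v_i$ with probability exactly $q_i$. Then, in time polynomial in the input size and $M$, one can compute trips $Q_1,\dots,Q_M$ such that:

- their total length is at most $ME$;
- in each window of $1/q_i$ indices, exactly one trip contains $v_i$.

*Proof.* Form an acyclic network with nodes $u^-,v_1,\dots,v_g,u^+$ in this order and all forward arcs. Arc costs are distances, where $u^-$ and $u^+$ are copies of $u$. Trips correspond to paths from $u^-$ to $u^+$.

The random trip, scaled by $M$, gives a flow of value $M$ and cost at most $ME$ in which $v_i$ has throughput exactly $Mq_i$. These throughputs are integers. Split each $v_i$ into two nodes joined by an arc with this prescribed flow. A minimum-cost flow computation then gives an integral flow with the same value and throughputs and with cost at most $ME$.

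We split this flow recursively. A window of $2^h$ indices will receive an integral flow of value $2^h$ satisfying this invariant: the throughput of $v_i$ is exactly $2^hq_i$ if $2^hq_i\ge1$, and is at most $1$ otherwise.

Let $h\ge1$, and view the flow as a directed multigraph. Every throughput is $1$ or even. Suppress each node of throughput $1$ by merging its two arcs. Now every remaining node has even in-degree and even out-degree.

Form a bipartite multigraph with a tail copy and a head copy of each remaining node, and one edge for each arc. All degrees are even, so the edges decompose into cycles of even length. Colour each cycle alternately red and blue. Each colour gets exactly half of the arcs entering, and half of the arcs leaving, each remaining node.

Restore the suppressed nodes. This gives two integral flows of value $2^{h-1}$ whose sum is the original flow. Even throughputs are halved, and each node of throughput $1$ lies in exactly one of the two flows. So both flows satisfy the invariant. Assign them to the two halves of the window.

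At $h=0$ each flow is a single path, because the network is acyclic. Splitting preserves total cost. The flow of a window of size $1/q_i$ is the sum of its trips and has throughput $1$ at $v_i$, so exactly one of those trips contains $v_i$. ∎

### 5.2 The trips of a host

Fix a host $u$, and let $G_u$ be its set of guests. Order $G_u$ by nondecreasing $t_v$, breaking ties in a fixed way. For $v\in G_u$ put
$$q_v=\frac{p_v}{8p_u}=\frac{\tau_u}{8\tau_v}.$$
This is a power of $1/2$, because $\tau_u\le\tau_v$.

Define a random trip as follows. Choose $P\in\mathcal P_{u,R_u/2}$ with probability $w_P/p_u$. Call $v\in G_u$ *available* if $d(v,P(t_v))\le2R_v$. By Lemma 8, this happens with some probability $q'_v\ge q_v$. Keep an available $v$ with probability $q_v/q_v'$. The trip visits the kept guests in order, so it contains $v$ with probability exactly $q_v$.

This trip is a shortcut of the following walk in $X$. Follow $P$ from $u$ to $P(R_u/2)$. For each kept $v$, make a detour from $P(t_v)$ to $v$ and back. Finally, return to $u$ by a shortest path. By (a) and (3), the expected length is at most
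$$E_u=\frac{11R_u}{2}+\frac{R_u}{2}+\sum_{v\in G_u}4q_vR_v .$$

Apply Lemma 9 with $M=8N/\tau_u$. Group the resulting trips into $N/\tau_u$ consecutive *batches* of eight.

### 5.3 Proof of Theorem 4

Start with the trivial tour on each day. Going through the vertices in order, we give each vertex exactly one *service day* in each of its windows. The tour of that day visits the vertex.

- **The root.** Every day is a service day of $o$.
- **A direct vertex $v$.** In each window of $v$, choose the first service day of $\pi(v)$. One exists because $\tau_{\pi(v)}\le\tau_v$. Splice the walk $\pi(v),v,\pi(v)$ into that day's tour.
- **The guests of a host $u$.** Once the service days of $u$ are fixed, splice the $j$-th batch of $u$ into the tour of the $j$-th service day of $u$. A window of a guest $v$ consists of $\tau_v/\tau_u$ windows of $u$. Their batches form a window of $8\tau_v/\tau_u=1/q_v$ trip indices. Exactly one of these trips contains $v$, and its day is the service day of $v$.

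Each vertex depends only on an earlier one, so this defines a calendar.

By (2), a direct vertex $v$ adds $2p_v\delta_v\le12p_vR_v$ to the average tour length. The trips of a host $u$ add at most
$$8p_uE_u=48p_uR_u+4\sum_{v\in G_u}p_vR_v .$$
Each $v\ne o$ is either direct or a guest of one host, and it may also be a host itself. By Lemma 7, the average tour length is therefore at most
$$60\sum_{v\ne o}p_vR_v\le970B.\qquad∎$$

## 6. From average length to maximum latency

**Lemma 10.** Suppose $d(o,v)\le D$ for all $v$. A calendar with average tour length $A$ can be converted in polynomial time into a calendar in which every tour has length at most $10A+2D$.

*Proof.* Assume $A>0$, since otherwise there is nothing to prove. For $h=0,\dots,\log_2N$, we construct a sequence $S_h$ of $2^h$ tours such that:

1. every $v$ with $\tau_v\le2^h$ is visited in each of its windows;
2. every tour has length at most $10A+2D$;
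3. at least half of the tours are *light*, meaning of length at most $2A$.

Suppose $S_j$ has been constructed for all $j<h$. Choose a window $I$ of size $2^h$ in the given calendar with average tour length at most $A$. Call a subwindow of $I$ *heavy* if its average exceeds $2A$.

The maximal heavy windows are disjoint proper subwindows of $I$, and together they contain at most half of its days. Each maximal heavy window $J$ has total length at most $4A|J|$, because the window of size $2|J|$ containing it is not heavy.

Keep the tours of $I$ that lie outside the heavy windows. They are light, since a single day is a window. This gives property 3.

For each maximal heavy window $J$, of size $2^j$, do the following.

- Concatenate the original tours of $J$. Cut the resulting vertex sequence into at most $\lceil|J|/2\rceil$ pieces, each of length at most $8A$.
- Join both ends of each piece to $o$. This gives tours of length at most $8A+2D$.
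- Replace the tours of $J$ by a copy of $S_j$, and append the new tours to distinct light tours of this copy. There are enough light tours by property 3 for $S_j$.

The resulting sequence is $S_h$, and it satisfies property 2.

For property 1, let $W\subseteq I$ be a window of $v$. If $W$ lies inside a maximal heavy window, then the copy of $S_j$ placed there visits $v$ during $W$. Otherwise, every maximal heavy window that meets $W$ is contained in $W$. Each vertex originally visited in such a window is still visited in it, so $v$ is still visited during $W$.

Shortcut repeated vertices in each tour after each stage, so that sizes stay polynomial. Output $S_{\log_2N}$. ∎

### Proof of Theorem 1

Choose $o$ with $\phi(o)=1$. Let $\tau_v$ be the least power of two that is at least $1/\phi(v)$, so that $\tau_v<2/\phi(v)$. Let $N$ be the least power of two that is at least $n$. Put
$$V'=\{v:\tau_v\le N\},\qquad D=\max_{v\in V}d(o,v).$$

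The algorithm has three steps.

1. Apply Theorem 4 and then Lemma 10 to the dyadic instance on $V'$.
2. Assign the vertices of $V\setminus V'$ to distinct days. For each such $v$, append $o,v,o$ to the tour of its day.
3. Shortcut repeated vertices within each tour, and concatenate the $N$ tours.

This takes polynomial time and gives at most $Nn\le2n^2$ edges.

Fix any walk of finite cost $\lambda$. Some excursion between consecutive visits to $o$ reaches a vertex at distance $D$ from $o$, so $2D\le\lambda$.

Start the clock after this walk has visited every vertex. From then on, every closed time interval of length $\lambda/\phi(v)$ contains a visit to $v$. For $i=1,\dots,N$, let $\Gamma_i$ be the simple path through the vertices of $V'$ visited during $[(i-1)\lambda,i\lambda]$, in order of first visit.

Each $\Gamma_i$ contains $o$ and has length at most $\lambda$. Each $v\in V'$ lies on at least one of any $\tau_v$ consecutive paths. With weights $1/N$, these paths form a cover of cost at most $\lambda$.

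It follows that each tour produced by the algorithm has length at most
$$\Lambda:=9702\lambda\ \ge\ 10\cdot970\lambda+2D+2D .$$

Now repeat the $N$ tours forever. A vertex $v\in V'$ is visited in each of its windows, so its latency is at most $2\tau_v\Lambda\le4\Lambda/\phi(v)$. A vertex $v\notin V'$ has $1/\phi(v)>N$, so its latency is at most $N\Lambda\le\Lambda/\phi(v)$. The cost is therefore at most $4\Lambda=38808\lambda$. Taking the infimum over all walks proves the theorem. ∎

The same bound holds for the time until the first visit when the robot starts at $o$. So Theorem 1 also applies to continuous bamboo garden trimming as defined in [2].

## 7. Consequences

### Proof of Theorem 2

Let $o$ be the depot, with $\tau_o=1$. For each client $v$, let $\tau_v$ be the largest power of two with $2\tau_v-1\le\theta_v$. Any $\theta_v$ consecutive days contain a window of $v$. So a schedule that visits every client in each of its windows is feasible. Also $p_v\le4/\theta_v$.

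As in [4], schedules are periodic. Take $T$ days of any feasible schedule, where $T$ is a common multiple of its period and all the $\theta_v$. Shortcut each tour to a simple path containing $o$, and give it weight $4/T$. This is a cover whose cost is at most four times the schedule's average tour length.

*Longest tour.* Define $N$, $V'$ and $D$ as in the proof of Theorem 1, perform steps 1 and 2, and repeat the $N$ days. Clients outside $V'$ are visited every $N<\theta_v$ days, so the schedule is feasible. The quantity $2D$ is at most the optimum. Hence every tour has length at most $10\cdot970\cdot4+2=38802$ times the optimum.

*Average tour.* Theorem 4 gives ratio $3880$ in time polynomial in the input size and $\max_v\tau_v$. Sections 3 and 4 do not depend on $N$. We remove the dependence in Section 5 by two changes.

First, if a guest $v$ of $u$ has $\tau_v>n\tau_u$, serve it like a direct vertex, with $u$ in place of $\pi(v)$. Lemma 8 gives $d(u,v)\le R_u/2+2R_v$, so its average cost is
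$$2p_v\,d(u,v)\le4p_vR_v+p_uR_u/n .$$
This adds at most $p_uR_u$ per host to the earlier bound. The constant $60$ becomes $61$.

Second, apply Lemma 9 to the remaining guests of $u$ with $M=8\cdot2^{\lceil\log_2n\rceil}$, and repeat the batches cyclically. Each $1/q_v$ divides $M$, so the window property and the bound on the average cost are preserved.

The schedule now has a description of polynomial size. The service day of a vertex in a given window equals the service day of an earlier vertex in an explicitly determined subwindow. It can therefore be found by at most $n$ recursive calls. This lets us construct the tour of any given day in polynomial time. The ratio is at most $4\cdot61\cdot97/6<4000$. ∎

### Proof of Theorem 3

The robots move at speed at most $1$ and may wait, and a visit by any robot counts. Assume $n>k$, since otherwise one robot can stay at each site.

For a guess $\lambda>0$, put $T_v=\lambda/\phi(v)$ and scan the sites by nondecreasing $T_v$. If $d(u,v)\le kT_u$ for some existing *anchor* $u$, put $v$ in the group of one such $u$. Otherwise make $v$ the anchor of a new group.

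Suppose that some $k$-robot schedule has cost at most $\lambda$. We prove two claims.

*There are at most $k$ groups.* Suppose $u_0,\dots,u_k$ are anchors, listed in reverse scan order. Then $d(u_i,u_j)>kT_{u_j}$ for $i<j$. We choose a time $t_j$ at which $u_j$ is visited, for $j=0,\dots,k$ in turn, so that
$$|t_a-t_b|\le\frac{j}{2k}\,d(u_a,u_b)\qquad\text{for all }a,b\le j .$$

Let $t_0$ be a sufficiently late visit to $u_0$. For $j\ge1$, put $\gamma=(j-1)/(2k)$ and
$$t^*=\min_{a<j}\big(t_a+\gamma\,d(u_a,u_j)\big).$$
This is McShane's Lipschitz extension. The induction hypothesis and the triangle inequality give $|t^*-t_a|\le\gamma\,d(u_a,u_j)$ for all $a<j$. Choose a visit $t_j$ to $u_j$ with $|t_j-t^*|\le T_{u_j}/2$. Since $T_{u_j}/2<d(u_a,u_j)/(2k)$ for all $a<j$, the required inequalities hold.

At the end, $|t_a-t_b|<d(u_a,u_b)$ whenever $a\ne b$. So no robot makes two of these $k+1$ visits, a contradiction.

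*One robot can patrol each group at cost at most $9k^2\lambda$.* Let $u$ be the anchor, and divide time into intervals of length $T_u$. For each interval and each of the $k$ robots, the single robot goes from $u$ through the sites of the group visited by that robot in that interval, and then returns to $u$. One interval takes length at most $k(T_u+2kT_u)\le3k^2T_u$.

A site $v$ of the group is visited in at least one of any $\lceil T_v/T_u\rceil$ consecutive intervals. Since $T_v\ge T_u$, its new latency is at most
$$\big(\lceil T_v/T_u\rceil+1\big)\cdot3k^2T_u\le9k^2T_v .$$

Let $d_{\min}$ and $d_{\max}$ be the smallest and largest distances between distinct sites. By the first claim, the $k$-robot optimum is at least $\min_v\phi(v)\cdot d_{\min}/k$, because any smaller $\lambda$ makes all $n$ sites anchors. The optimum is at most $nd_{\max}$.

Try all powers of two $\lambda$ between this lower bound and $2nd_{\max}$. There are polynomially many. Whenever a guess gives at most $k$ groups, apply Theorem 1 to each group after rescaling its weights, using a stationary robot for a singleton group. Return the best schedule found. Some guess exceeds the optimum by a factor greater than $1$ and at most $2$. For that guess, the two claims give ratio $O(k^2)$. ∎
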